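\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\fix{\operatorname{Fix}}
\def\loc{\operatorname{loc}}
\def\der{\operatorname{Der}}
\def\ad{\operatorname{ad}}
\def\GL{\operatorname{GL}}
\def\alg{{\operatorname{alg}}}
\def\D{\mathcal D}
\def\g{\mathfrak g}
\def\m{\mathfrak m}
\def\s{\mathfrak s}
\newcommand{\dto}{\dashrightarrow}
\newenvironment{claimproof}{\par\smallskip\noindent\emph{Proof of Claim:}\space}{\hfill$\diamond$\par\medskip}

\title[An elementary proof of transformal transcendence]{An elementary proof of a transformal transcendence theorem}
\author{Claude}
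\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kamensky and Moosa proved that, for an autonomous difference equation
$$\sigma^n(y)=f\big(y,\sigma(y),\dots,\sigma^{n-1}(y)\big)$$
in characteristic zero, transformal independence of any three $\sigma$-disjoint solutions implies that of any number.
A short proof is given that needs only field theory, Krull's intersection theorem and Bertini's theorem.
Its main step extracts three dependent solutions from a longer relation by iterating one automorphism of a Laurent series field.
With Cartan's criterion added, the method also covers nonautonomous equations, and lowers the bound of Kamensky and Moosa for these from $n+4$ to four.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
Freitag, Jaoui and Moosa~\cite{c3} discovered that algebraic relations among the solutions of an algebraic differential equation, when there are any, show up among very few solutions.
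Kamensky and Moosa~\cite{km} established the counterpart for difference equations, by way of a substantial amount of model theory.
The purpose of this paper is to prove their theorem directly.

Here is the setting.
Let $k$ be an algebraically closed field of characteristic zero with an automorphism~$\sigma$, let $n\geq1$ and $f\in k(y_0,\dots,y_{n-1})$, and consider
\begin{equation}\label{de}
\sigma^n(y)=f\big(y,\sigma(y),\dots,\sigma^{n-1}(y)\big).\tag{E}
\end{equation}
Solutions may lie in any difference field extending~$k$.
Two elements, or two tuples, are \emph{$\sigma$-disjoint} if neither is the image of the other under~$\sigma^r$ for any $r\geq0$.
The conditions to be compared are:
\begin{itemize}
\item[$(C_m)$]
Whenever $b_1,\dots,b_m\notin k$ are pairwise $\sigma$-disjoint solutions of~(\ref{de}), the $mn$ elements $\sigma^r(b_i)$, with $0\leq r<n$ and $1\leq i\leq m$, are algebraically independent over~$k$.
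\end{itemize}

\begin{mainthm}\label{thm:eq}
\begin{itemize}
\item[(a)] If $\sigma$ is the identity on~$k$ then $(C_3)$ implies $(C_m)$ for every~$m$.
\item[(b)] For arbitrary~$\sigma$, $(C_4)$ implies $(C_m)$ for every~$m$.
\end{itemize}
\end{mainthm}

Part~(a) is the main theorem of~\cite{km}, Theorem~1 there.
Part~(b) is proved in~\cite[\S7.1]{km} under the stronger hypothesis $(C_{n+4})$.

\medskip
\subsection{The general statement}
As in~\cite{km}, one can replace~(\ref{de}) by any system $\sigma(x)=\phi(x)$, where $\phi:V\dto V^\sigma$ is a dominant rational map on an irreducible variety~$V$ over~$k$ of positive dimension.
The solutions that are Zariski generic over~$k$ are the realisations of a \emph{rational type}~$p$.
One calls~$p$ \emph{$m$-disintegrated} if any $m$ pairwise $\sigma$-disjoint realisations form a generic point of~$V^m$ over~$k$, and \emph{totally disintegrated} if this holds for all~$m$.

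\begin{mainthm}\label{thm:types}
Let $p$ be as above.
\begin{itemize}
\item[(a)] If $\sigma$ is the identity on~$k$ and $p$ is $3$-disintegrated then $p$ is totally disintegrated.
\item[(b)] For arbitrary~$\sigma$, if $p$ is $4$-disintegrated then it is totally disintegrated.
\end{itemize}
\end{mainthm}

This contains~\cite[Theorem~6]{km}.
Part~(b) also contains the theorem of Freitag~\cite{freitag} that if any four \emph{distinct} realisations are independent then any number are.
Freitag's hypothesis never holds in the autonomous case, so his theorem does not give~(a).

\medskip
\subsection{Relation to earlier proofs}
The proof of~(a) in~\cite{km} passes through the Zilber dichotomy, a strengthened canonical base property, and a bound on the degree of nonminimality.
It also uses the classification of nontrivial one-based minimal types from~\cite{acfa}, the algebraic group actions constructed in~\cite{bms,qfint}, and the model theory of pseudofinite fields.
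The bound $n+4$ requires, in addition, the Borovik--Cherlin conjecture for algebraic groups in characteristic zero.
Freitag's proof uses the Zilber dichotomy, binding groups, and the classification of finite simple groups.
None of these results is used here.

We do borrow ideas.
Proposition~\ref{prop:jets} is the jet argument of Pillay and Ziegler~\cite{pz}, given in full in the form we need.
The triple $x,gx,g^2x$ in the proof of Theorem~\ref{thm:orth} imitates the progression $b,h+b,2h+b$ of~\cite[\S7]{km}, and $g$ is obtained, as in the group configuration theorem, by composing one member of a family of correspondences with the inverse of another.
What is different is that we take the two members infinitesimally close.
The composite is then an automorphism commuting with~$\sigma$, its iterates automatically yield $\sigma$-disjoint solutions, and no group has to be constructed.
Proposition~\ref{prop:mixing} is essentially Corollary~B of Bell, Moosa and Satriano~\cite{bms}, for which we give a proof by linear algebra.
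The Lie algebra of Section~\ref{sec:nonaut} is an infinitesimal form of the binding group of~\cite{qfint}, and its construction follows the Lie--Scheffers superposition theorem (see~\cite{bsmr}).
Theorem~\ref{thm:types} also has older analogues for self-joinings in ergodic theory~\cite{ghr,king}.

\medskip
\subsection{Plan of the paper}
Section~\ref{sec:prelim} collects three small lemmas.
In Section~\ref{sec:orth} we show that three solutions suffice when $p$ is orthogonal to the fixed field.
In Section~\ref{sec:inv} we show that an autonomous $3$-disintegrated type is orthogonal to the fixed field, which completes part~(a) of both theorems.
Section~\ref{sec:nonaut} is needed only for part~(b).

\bigskip
\section{Preliminaries}\label{sec:prelim}

\noindent
A \emph{difference field} is a field containing~$k$ with an endomorphism, also denoted~$\sigma$, that extends the given one.
Its fixed field is written $\fix(\,\cdot\,)$.
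``Finitely generated'' means finitely generated as a field over~$k$.
Independence is algebraic independence, over~$k$ unless another base is named.
All derivations are $k$-linear.
We write $\loc(u/E)$ for the Zariski locus of a tuple~$u$ over a field~$E$.

\medskip
\subsection{Rational types}
Fix $(V,\phi)$ and~$p$ as in the Introduction, with $V$ affine of dimension $n\geq1$.
The map~$\phi$ makes $K:=k(V)$ a difference field, and $x\models p$ means that $x$ is the image of the co-ordinate tuple under an embedding of~$K$ in some difference field over~$k$.
We call $x$ \emph{generic over~$F$} if it has transcendence degree~$n$ over~$F$.

A difference field $F$ of finite transcendence degree is algebraic over $\sigma(F)$.
Hence $\sigma$ carries transcendence bases of~$F$ to transcendence bases, and extends to an automorphism of $E=F^{\alg}$.
For difference fields $L_1,L_2$ extending such an~$E$, the fraction field of $L_1\otimes_EL_2$ is a difference field under $\sigma\otimes\sigma$.
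This is how we form \emph{independent copies over~$E$}.

Realisations of~$p$ that are not $\sigma$-disjoint are interalgebraic.
By adding independent realisations, one sees that $m$-disintegration implies $\ell$-disintegration for $\ell\leq m$.

\begin{lemma}\label{lem:copy}
Suppose $p$ is $2$-disintegrated and $x\models p$.
\begin{itemize}
\item[(a)] Let $E$ be an algebraically closed difference field of finite transcendence degree over which $x$ is not algebraic, and let $z$ be an independent copy of~$x$ over~$E$. Then $x$ and $z$ are independent over~$k$.
\item[(b)] $x$ is algebraic over every difference subfield $K'\neq k$ of $k(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
In~(a), $x$ and $z$ are not interalgebraic, so they are $\sigma$-disjoint, so they are independent.
If~(b) failed, then (a) with $E=K'^{\alg}$ would give independent $x,z$ with $K'\subseteq k(x)\cap k(z)$, which is impossible.
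\end{proof}

\medskip
\subsection{Fixed fields}

\begin{lemma}\label{lem:lin}
Let $\tau$ be an endomorphism of a field~$L$, with fixed field~$C$.
\begin{itemize}
\item[(a)] A subspace $S\subseteq L^\ell$ with $\tau(S)\subseteq S$ has a basis in~$C^\ell$.
\item[(b)] A subfield $F$ with $\tau(F)\subseteq F$ is linearly disjoint from~$C$ over $F\cap C$.
\end{itemize}
\end{lemma}

\begin{proof}
The reduced row echelon basis of~$S$ is unique, and $\tau$ takes it to a basis of~$S$ of the same form.
This gives~(a).
For~(b), apply~(a) in~$F$ to the space of $F$-linear relations among finitely many elements of~$C$.
\end{proof}

\begin{definition}
We say that $p$ is \emph{orthogonal to the fixed field} if $\fix(F(x))=\fix(F)$ for every finitely generated difference field~$F$ and every $x\models p$ generic over~$F$.
\end{definition}

\medskip
\subsection{Automorphisms close to the identity}
If $L$ is a difference field then so is $L((t))$, with $\sigma$ acting on coefficients.
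Call an automorphism $g$ of $L((t))$ over~$k$ \emph{infinitesimal} if it commutes with~$\sigma$ and $gh-h$ has greater $t$-adic order than~$h$ for all $h\neq0$.
Such automorphisms are closed under composition.
A derivation $\delta$ of~$L$ that commutes with~$\sigma$ provides one, namely $\exp(t\delta)=\sum_j t^j\delta^j/j!$, with $\delta$ acting on coefficients.

\begin{lemma}\label{lem:inf}
Let $g$ be an infinitesimal automorphism of $L((t))$.
\begin{itemize}
\item[(a)] The elements fixed by~$g$ form a difference field that is relatively algebraically closed in $L((t))$.
\item[(b)] If $x\models p$ is in~$L$ and $gx\neq x$, then $x,gx,g^2x,\dots$ are pairwise $\sigma$-disjoint realisations of~$p$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\epsilon:=gh-h\neq0$ and $r\geq1$, then $g^rh-h=\sum_{i<r}g^i\epsilon$ has the same leading term as $r\epsilon$, and so is nonzero.
Thus every finite orbit of~$g$ is a single point, which gives~(a).

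For~(b), each $g^ix$ realises~$p$ and is congruent to~$x$ modulo~$t$.
Suppose $g^ix=\sigma^r(g^jx)$.
Reducing modulo~$t$ gives $x=\sigma^r(x)$.
So $g^ix=g^j(\sigma^rx)=g^jx$, and $i=j$ by the first paragraph.
\end{proof}

\bigskip
\section{Disintegration under orthogonality}\label{sec:orth}

\noindent
The goal of this section is the following, in which $\sigma$ is arbitrary on~$k$.

\begin{theorem}\label{thm:orth}
If $p$ is $3$-disintegrated and orthogonal to the fixed field then it is totally disintegrated.
\end{theorem}

Orthogonality enters only through the next proposition.

\begin{proposition}\label{prop:jets}
Suppose $p$ is orthogonal to the fixed field.
Let $E\subseteq L$ be difference fields with $E$ relatively algebraically closed in~$L$.
Let $u$ be a finite tuple of realisations of~$p$ in~$L$, and let $z\models p$ in~$L$ be generic over~$k(u)$.
Then $\loc(u/E)$ is defined over a field~$N$, with $k(u)\subseteq N\subseteq L$, over which $z$ is still generic.
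\end{proposition}

\begin{proof}
Put $U:=k(u)$, and let $\sigma\otimes\sigma$ act on the noetherian $L$-algebra $R:=L\otimes_kU$.
Let $\m$ be the kernel of the multiplication map $R\to L$, and let $I$ be the ideal generated by $\m\cap(E\otimes_kU)$.
Both are $\sigma$-stable.
As $L/E$ is regular, $R/I=L\otimes_EE[U]$ is a domain.
So $I=\bigcap_r(I+\m^r)$ by Krull's intersection theorem.

Fix $r$ and a transcendence basis $(s_i)$ of~$U$.
The elements $1\otimes s_i-s_i\otimes1$ are local parameters at~$\m$, so the monomials in them of degree less than~$r$ form a basis of $R/\m^r$.
This basis is defined over~$U$, and identifies $R/\m^r$ with some~$L^\ell$.
Since $(\sigma s_i)$ is again a transcendence basis of~$U$, the action of $\sigma\otimes\sigma$ becomes $v\mapsto A\sigma(v)$ with $A\in\GL_\ell(U)$.
Let $S_r\subseteq L^\ell$ be the image of~$I$, so that $A\sigma(S_r)\subseteq S_r$.
Let $N_r\subseteq L$ be the least field containing~$U$ over which $S_r$ is defined.

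Adjoin to~$L$ an $\ell\times\ell$ matrix $Y$ of indeterminates, with $\sigma(Y):=A^{-1}Y$.
Put $F:=U(Y)$ and $C:=\fix(L(Y))$.
As $\sigma(Y^{-1}v)=Y^{-1}A\sigma(v)$, the $L(Y)$-span of $Y^{-1}S_r$ is $\sigma$-stable.
By Lemma~\ref{lem:lin}(a) it is defined over~$C$, and therefore $N_r\subseteq FC$.
Now $z$ is generic over~$F$, so $\fix(F(z))=\fix(F)$ by orthogonality.
By Lemma~\ref{lem:lin}(b), $F(z)$ and $C$ are linearly disjoint over $\fix(F)$.
Hence $z$ is generic over~$FC$, and in particular over~$N_r$.

Since $S_r$ is the image of $S_{r+1}$, the fields $N_r$ increase, and $z$ is generic over their union~$N$.
Each $I+\m^r$ is spanned over~$L$ by elements of $N\otimes_kU$, so the same is true of their intersection~$I$.
The ideal of $\loc(u/E)$ over~$L$ consists of the polynomials whose value at $1\otimes u$ lies in~$I$.
So it is defined over~$N$ too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orth}]
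Suppose not.
Let $a_1,\dots,a_m$ be dependent, pairwise $\sigma$-disjoint realisations of~$p$, with $m$ least.
Then $m\geq4$, and any $m-1$ of them are independent.
Put $B:=k(a_3,\dots,a_m)$ and $L_0:=B(a_1,a_2)$.

\begin{claim}\label{cl:alg}
$L_0$ is algebraic over $B(a_1)$ and over $B(a_2)$.
\end{claim}

\begin{claimproof}
By symmetry, it is enough to show that $a_1$ is algebraic over $E:=B(a_2)^{\alg}$.
If it is not, let $z$ be an independent copy of~$a_1$ over~$E$.
By Lemma~\ref{lem:copy}(a), $z$ is generic over $k(a_1)$.
By Proposition~\ref{prop:jets}, $z$ is then generic over a field of definition of $\loc(a_1/E)$.
But $\loc(a_1/E)$ is a proper subvariety of~$V$ that contains~$z$.
\end{claimproof}

So $a_1$ and $a_2$ are related by a finite correspondence depending on~$B$.
We now deform the parameters, once keeping $a_1$ fixed and once keeping $a_2$ fixed.

Let $b=b^{(0)}$ be a transcendence basis of~$B$.
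Adjoin tuples of indeterminates $b^{(1)},b^{(2)},\dots$ of the same length to $B\subseteq L_0$, obtaining fields $B'\subseteq L$.
For $i=1,2$, Claim~\ref{cl:alg} shows that $(b^{(j)})_{j\geq0}$ is a transcendence basis of~$L$ over $k(a_i)$.
So $L$ has a unique derivation~$\delta_i$ with
$$\delta_ia_i=0\qquad\text{and}\qquad\delta_ib^{(j)}=b^{(j+1)}\quad\text{for all }j\geq0.$$
Both $\delta_1$ and $\delta_2$ restrict to the same derivation $\delta$ of~$B'$.

\begin{claim}
$\sigma$ extends from $L_0$ to~$L$ so as to commute with $\delta_1$ and~$\delta_2$.
Moreover, $\delta_2a_1\neq0$.
\end{claim}

\begin{claimproof}
As $\sigma b$ is a transcendence basis of~$B$, its Jacobian matrix $J$ with respect to~$b$ is invertible.
For $j\geq1$, the tuple $\delta^j(\sigma b)-Jb^{(j)}$ lies in $B(b^{(1)},\dots,b^{(j-1)})$.
Hence the entries of the tuples $\delta^j(\sigma b)$, for $j\geq1$, are independent over~$L_0$, and we may set $\sigma(b^{(j)}):=\delta^j(\sigma b)$.
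Then $\sigma\delta_i-\delta_i\sigma$ is a derivation along $\sigma:L\to L$ that vanishes on $k(a_i)$ and on every~$b^{(j)}$.
So it is zero.

On $L_0$ we have $\delta_2=\sum_l b^{(1)}_l\partial_l$, where the $\partial_l$ are the partial derivatives with respect to~$b$ over $k(a_2)$.
If $\delta_2a_1=0$ then every $\partial_l$ kills~$a_1$.
This would make $a_1$ algebraic over $k(a_2)$, whereas $a_1$ and $a_2$ are independent.
\end{claimproof}

Consider the infinitesimal automorphism
$$g:=\exp(t\delta_2)\circ\exp(-t\delta_1)$$
of $L((t))$, and let $E$ be the field that it fixes.
Since $\delta_1$ and $\delta_2$ agree on~$B'$, we have $B'((t))\subseteq E$.
Put
$$x:=a_1,\qquad y:=gx=\exp(t\delta_2)a_1,\qquad z:=gy.$$
As $\delta_2a_1\neq0$, Lemma~\ref{lem:inf}(b) says that these are pairwise $\sigma$-disjoint realisations of~$p$.
By $3$-disintegration they are independent.

On the other hand, $a_1$ is algebraic over $B(a_2)$, and $\exp(t\delta_2)$ fixes~$a_2$ and maps $B$ into~$E$.
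So $y$ is algebraic over $E(a_2)$, and hence over $E(x)$.
Applying~$g$, we see that $z$ is algebraic over $E(y)$ and that $(y,z)$ is a generic point of $X:=\loc(x,y/E)$ over~$E$.
Thus the fibre of~$X$ above~$y$ is finite and contains~$z$.
By Lemma~\ref{lem:inf}(a) we may apply Proposition~\ref{prop:jets} with $u=(x,y)$.
It says that $z$ is generic over a field that contains~$y$ and over which $X$ is defined.
This is a contradiction.
\end{proof}

\begin{example}
To see what the construction produces, take $\phi$ to be squaring on the affine line, and the relation $a_1=a_2a_3a_4$.
Then $g$ multiplies $a_1$ by a unit of $B'[[t]]$, and the resulting triple satisfies $xz=y^2$.
\end{example}

\bigskip
\section{Invariant rational functions}\label{sec:inv}

\noindent
It remains to obtain orthogonality.
We use the following form of Bertini's theorem.

\begin{fact}[{\cite[Th\'eor\`eme~6.3]{jou}}]\label{bertini}
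If $Z$ is an absolutely irreducible variety and $Z\to\mathbb A^2$ is a dominant morphism, then the preimage of every line in some dense open set of lines is absolutely irreducible.
\end{fact}

\begin{lemma}\label{lem:square}
If $p$ is $3$-disintegrated and $x,y\models p$ are independent, then $\fix(k(x,y))=\fix(k)$.
\end{lemma}

\begin{proof}
Suppose $h\in k(x,y)\setminus k$ is fixed by~$\sigma$.
By symmetry we may assume that $h\notin F:=k(x)$.
View $h$ as a nonconstant regular function on an open $V_0\subseteq V$ over~$F$, and put $f:=h^2$.
That $f$ is fixed means that $f^\sigma\circ\phi=f$.
By Fact~\ref{bertini}, applied to $f\times f$, there are $\lambda,\mu\in\mathbb Q$ with $\lambda\neq0$ such that the hypersurface
$$H:=\{(v,w)\in V_0\times V_0: f(w)=\lambda f(v)+\mu\}$$
is absolutely irreducible.
Let $(v,w)$ be a generic point of~$H$ over~$F$.
As $h$ takes all but finitely many values, and $f=h^2$, the general fibre of either projection $H\to V_0$ has at least two points.
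So $v$ and $w$ are each generic over~$F$, while $w\notin F(v)$ and $v\notin F(w)$.

The point $(\phi(v),\phi(w))$ lies on~$H^\sigma$.
It is interalgebraic with $(v,w)$, so it is a generic point of~$H^\sigma$ over $\sigma(F)$.
We can therefore extend $\sigma$ to $F(v,w)$ by $v\mapsto\phi(v)$ and $w\mapsto\phi(w)$.
Now $x,v,w$ are pairwise $\sigma$-disjoint realisations of~$p$, of total transcendence degree $3n-1$.
This contradicts $3$-disintegration.
\end{proof}

The next proposition is the only place where we use that $\sigma$ is the identity on~$k$.

\begin{proposition}\label{prop:mixing}
Suppose $\sigma$ is the identity on~$k$, and $\fix(k(x,y))=k$ for independent $x,y\models p$.
Then $p$ is orthogonal to the fixed field.
\end{proposition}

\begin{proof}
Let $F$ be a finitely generated difference field, let $(x,y)$ be a pair of realisations generic in~$V^2$ over~$F$, and put $C:=\fix(F(x))$.
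Given $f(x)\in C$, where $f$ is a rational function on~$V$ over~$F$, we must show that $f\in F$.

Since $\sigma$ is $k$-linear, $F(x)$ has an endomorphism $\tau$ that is the identity on~$F$ and agrees with $\sigma$ on $k(x)$.
It commutes with~$\sigma$, so $\tau(C)\subseteq C$.
The fixed field of~$\tau$ contains~$F$ and, by Lemma~\ref{lem:lin}(b), is linearly disjoint from $k(x)$ over $\fix(k(x))=k$.
Hence it equals~$F$.

Take a basis $\partial_1,\dots,\partial_d$ of the derivations of~$F$, extend each to $F(x,y)$ by killing $x$ and~$y$, and write $\partial c:=(\partial_1c,\dots,\partial_dc)$.
Let $T$ be the $F(x)$-span of $\{\partial c:c\in C\}$.
As $\tau$ commutes with each $\partial_i$ on $F(x)$, the space $T$ is $\tau$-stable.
By Lemma~\ref{lem:lin}(a) it has a basis in~$F^d$.

Express $\partial(f(x))$ in this basis, and substitute $y$ for~$x$.
The basis is unchanged, so $\partial(f(y))$ lies in the $F(x,y)$-span of~$T$.
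Thus every derivation of $F(x,y)$ that kills $k(x,y)$ and~$C$ also kills $f(y)$.
In other words, $f(y)$ is algebraic over the compositum of $k(x,y)$ and~$C$.
But $f(y)$ and $C$ lie in $\fix(F(x,y))$, which is linearly disjoint from $k(x,y)$ over $\fix(k(x,y))=k$.
So $f(y)$ is algebraic over $C\subseteq F(x)$.
As $y$ is generic over $F(x)$, the function $f$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}(a)]
By Lemma~\ref{lem:square} and Proposition~\ref{prop:mixing}, $p$ is orthogonal to the fixed field.
Now apply Theorem~\ref{thm:orth}.
\end{proof}

\medskip
\subsection{Proof of Theorem~\ref{thm:eq}}
We deduce each part from the corresponding part of Theorem~\ref{thm:types}.
We may assume that~(\ref{de}) has a solution outside~$k$, as otherwise every $(C_m)$ is vacuous.
For any such solution~$b$, applying the hypothesis to independent copies of~$b$ shows that $\bar b:=(b,\sigma b,\dots,\sigma^{n-1}b)$ is generic in~$\mathbb A^n$.
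In particular,
$$\phi(y_0,\dots,y_{n-1}):=\big(y_1,\dots,y_{n-1},f(y_0,\dots,y_{n-1})\big)$$
is dominant, since $\phi(\bar b)=\sigma(\bar b)$ is generic too.
Let $p$ be the rational type of $(\mathbb A^n,\phi)$.
Then $b\mapsto\bar b$ is a bijection between the solutions outside~$k$ and the realisations of~$p$, and it commutes with powers of~$\sigma$.
So, for every~$m$, condition $(C_m)$ says exactly that $p$ is $m$-disintegrated.
\qed

\bigskip
\section{The nonautonomous case}\label{sec:nonaut}

\noindent
By Theorem~\ref{thm:orth}, part~(b) of Theorem~\ref{thm:types} reduces to:

\begin{theorem}\label{thm:nonorth}
If $p$ is not orthogonal to the fixed field then it is not $4$-disintegrated.
\end{theorem}

For the rest of the paper we assume, as we may, that $p$ is $3$-disintegrated and not orthogonal to the fixed field.
We will find a Lie algebra of vector fields on~$V$, and apply Lemma~\ref{lem:inf} to the flow of one of them.

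\medskip
\subsection{A Lie algebra}
Call a finitely generated difference field $F$ \emph{trivialising} if a realisation $x$ generic over~$F$ is algebraic over $F\cdot\fix(F(x))$.
This property passes to finitely generated extensions of~$F$.

\begin{lemma}\label{lem:triv}
There is a trivialising field.
\end{lemma}

\begin{proof}
Choose $F$ to minimise the transcendence degree of~$x$ over $F\cdot\fix(F(x))$, and let $E$ be the algebraic closure of the latter field.
Suppose $x$ is not algebraic over~$E$, and let $z$ be an independent copy of~$x$ over~$E$.
By nonorthogonality there are a finitely generated~$F_0$, which we take independent from $E(x,z)$, and a nonconstant rational function $f$ on~$V$ over~$F_0$ such that $f(x)$ is fixed.
Comparing $F$ with $FF_0$, minimality shows that $f(x)$ is algebraic over~$EF_0$.
As $EF_0(x)$ is regular over~$EF_0$, we get $f(x)\in EF_0$, and so $f(z)=f(x)$.
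But $x$ and $z$ are independent over~$k$ by Lemma~\ref{lem:copy}(a), hence over~$F_0$, and $f$ is nonconstant.
This is a contradiction.
\end{proof}

For a derivation $\Delta$ of a finitely generated difference field~$F$, let $\Delta^\sigma$ be the derivation with $\Delta^\sigma\circ\sigma=\sigma\circ\Delta$.
It exists and is unique because $F$ is algebraic over $\sigma(F)$.
The map $\Delta\mapsto\Delta^\sigma$ is injective and $\sigma$-semilinear, and it preserves brackets.

\begin{proposition}\label{prop:lie}
There is a Lie algebra $\g\subseteq\der(K)$ over~$k$, stable under $\xi\mapsto\xi^\sigma$, with $2n\leq\dim_k\g<\infty$.
\end{proposition}

\begin{proof}
For finitely generated~$F$, let $\D(F)$ be the $F$-space of derivations of~$F$ that kill $\fix(F)$.
If $F\subseteq L$ are finitely generated then, by Lemma~\ref{lem:lin}(b),
\begin{equation}\label{eq:ext}
\text{restriction to $F$ maps $\D(L)$ onto $L\otimes_F\D(F)$.}
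\end{equation}

Now let $F$ be trivialising, and identify $K$ with $k(x)$ for some $x$ generic over~$F$.
Regard derivations of~$F$ and of~$K$ as derivations of $F(x)$ that kill the other field.
Each $D\in\D(F)$ extends uniquely to a member of $\D(F(x))$.
Write this extension as $D+\xi_D$, where $\xi_D$ is a rational vector field on~$V$ over~$F$.
The $\xi_D$ form a finite-dimensional $F$-space~$\g_F$.
Fix a basis $(D_i)$ of $\D(F)$.
For finitely generated $L\supseteq F(x)$ and $\Delta\in\D(L)$,
\begin{equation}\label{eq:sup}
\text{if }\ \Delta|_F=\sum_ic_iD_i\ \text{ with $c_i\in L$, then }\ \Delta x=\sum_ic_i\,\xi_{D_i}x.
\end{equation}
Indeed, $\Delta-\sum_ic_i(D_i+\xi_{D_i})$ kills $F$ and $\fix(F(x))$, and hence kills~$x$.
From (\ref{eq:ext}) and~(\ref{eq:sup}) we get $\g_{F'}=F'\g_F$ for every finitely generated $F'\supseteq F$.

Next we descend $\g_F$ to~$k$.
Write $F=k(w)$, and let $\xi_1(w),\dots,\xi_e(w)$ be a basis of~$\g_F$.
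For an independent copy $w'$ of~$w$, both $\g_{k(w)}$ and $\g_{k(w')}$ span $\g_{k(w,w')}$.
So there are identities
$$\xi_i(w)=\sum_jc_{ij}(w,w')\,\xi_j(w')$$
with rational coefficients~$c_{ij}$.
Specialise $w'$ to a general $k$-point $w_0$ of its locus, and let $\g$ be the $k$-span of the $\xi_j(w_0)$.
Then $\g_F\subseteq F\g$, and equality holds by dimension.
By linear disjointness, $\g=\g_F\cap\der(K)$.
That is,
$$\g=\{\xi\in\der(K): D+\xi\text{ kills }\fix(F(x))\text{ for some }D\in\der(F)\}.$$
This description shows that $\g$ is closed under brackets and under $\xi\mapsto\xi^\sigma$.

Finally, let $(x,y)$ be a pair of realisations generic in~$V^2$ over~$F$.
By Lemma~\ref{lem:square} and~(\ref{eq:ext}), every derivation of $k(x,y)$ extends to some $\Delta\in\D(F(x,y))$.
Applying~(\ref{eq:sup}) to both $x$ and~$y$, we find that $(\Delta x,\Delta y)$ is an $F(x,y)$-linear combination of the vectors $(\xi x,\xi y)$ with $\xi\in\g$.
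These vectors therefore span the tangent space of~$V^2$ at $(x,y)$, and $\dim\g\geq2n$.
\end{proof}

\medskip
\subsection{Four dependent solutions}
The map $\xi\mapsto\xi^\sigma$ is a semilinear automorphism of~$\g$.
For a difference field~$L$ we let $\sigma$ act diagonally on $L\otimes_k\g$.
In co-ordinates this action is $v\mapsto A\sigma(v)$, with $A$ an invertible matrix over~$k$.

For $y\models p$ in~$L$, let $\s(y)\subseteq L\otimes_k\g$ be the kernel of evaluation at~$y$.
This subspace is $\sigma$-stable and defined over $k(y)$.
Its codimension lies between $1$ and~$n$, so it is nonzero.
It contains no nonzero element of~$\g$, because $y$ is generic, and so it is not defined over~$k$.
By $\sigma$-stability, its least field of definition over~$k$ is a difference subfield of $k(y)$.
Lemma~\ref{lem:copy}(b) now gives:
\begin{equation}\label{eq:fod}
\text{$y$ is algebraic over any extension of~$k$ over which $\s(y)$ is defined.}
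\end{equation}

\begin{lemma}\label{lem:xi}
There are a difference field $F$, a subfield $k\subseteq F_0\subseteq F$ of transcendence degree less than~$2n$, an abelian subalgebra $\mathfrak a\subseteq F_0\otimes_k\g$, and a nonzero $\xi\in F\mathfrak a$ fixed by~$\sigma$.
\end{lemma}

\begin{proof}
Let $F_1$ be a difference field and $\mathfrak b\subseteq F_1\otimes_k\g$ a nonzero $\sigma$-stable subspace, with basis $\beta=(\beta_1,\dots,\beta_d)$.
Then $\sigma\beta=\beta M$ for some $M\in\GL_d(F_1)$.
Put $F:=F_1(s)$, where $s$ is a column of $d$ indeterminates and $\sigma s:=M^{-1}s$.
Then $\xi:=\sum_is_i\beta_i$ is nonzero and fixed.
It remains to choose $F_1$ and~$\mathfrak b$.

If $\g$ is not semisimple, take $F_1=F_0=k$, and let $\mathfrak b=\mathfrak a$ be the last nonzero term in the derived series of the radical of~$\g$.

If $\g$ is semisimple, its Killing form $\kappa$ is nondegenerate by Cartan's criterion, and $\kappa(\eta^\sigma,\zeta^\sigma)=\sigma(\kappa(\eta,\zeta))$.
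Take $F_1=k(x)$ with $x\models p$, and $\mathfrak b:=\s(x)^\perp$.
This is $\sigma$-stable, of dimension $1\leq d\leq n$.
Let $F_0:=k(x,s_2/s_1,\dots,s_d/s_1)$, and let $\mathfrak a$ be the line spanned by $\xi/s_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonorth}]
Take $F,F_0,\mathfrak a,\xi$ as in Lemma~\ref{lem:xi}, and $y\models p$ generic over~$F$.
Then $\xi$ is a nonzero derivation of $F(y)$ over~$F$ that commutes with~$\sigma$.
Let $g:=\exp(t\xi)$ act on $L:=F(y)((t))$, and put $y_i:=g^iy$.
By Lemma~\ref{lem:inf}(b) these are pairwise $\sigma$-disjoint realisations of~$p$.
We show that $y_0,y_1,y_2,y_3$ are dependent.

For $c_j\in F(y)$ and $\eta_j\in\g$ we have the identity of derivations
$$\Big[\xi,\sum_jc_j\eta_j\Big]=\sum_j\xi(c_j)\eta_j+\sum_jc_j[\xi,\eta_j].$$
So $\s(y)\subseteq F(y)\otimes_k\g$ is stable under $\xi\otimes1+\ad\xi$, where $\ad\xi$ acts $F(y)$-linearly.
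The two summands commute, since the matrix of $\ad\xi$ has entries in~$F$.
Exponentiating, $\exp(t\ad\xi)\circ(g\otimes1)$ preserves $\s(y_0)\subseteq L\otimes_k\g$.
Now $g\otimes1$ takes $\s(y_i)$ to $\s(y_{i+1})$, and it commutes with $Q:=\exp(-t\ad\xi)$.
Therefore
$$\s(y_i)=Q^i\,\s(y_0)\qquad\text{for all }i\geq0.$$

Let $\mathcal A$ be the unital $F_0$-algebra of endomorphisms of $F_0\otimes_k\g$ generated by $\ad\mathfrak a$.
It is commutative and finite-dimensional, and $Q\in L\otimes_{F_0}\mathcal A$.
The condition $P\,\s(y_0)\subseteq\s(y_1)$ on $P\in L\otimes_{F_0}\mathcal A$ is a system of linear equations over $N:=F_0(y_0,y_1)$.
It has the invertible solution~$Q$, so it has an invertible solution $P$ defined over the infinite field~$N$.
Then $P\,\s(y_0)=Q\,\s(y_0)$.
As $P$ and $Q$ commute, $\s(y_i)=P^i\s(y_0)$ is defined over~$N$ for every~$i$.
By~(\ref{eq:fod}), all the $y_i$ are algebraic over~$N$, whose transcendence degree over~$k$ is less than~$4n$.
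So $p$ is not $4$-disintegrated.
\end{proof}

This completes the proof of Theorem~\ref{thm:types}(b), and with it that of Theorem~\ref{thm:eq}(b).

\begin{thebibliography}{10}

\bibitem{bms}
Jason Bell, Rahim Moosa, and Matthew Satriano.
\newblock On invariant rational functions under rational transformations.
\newblock {\em Selecta Math. (N.S.)}, 30(3):Paper No. 53, 2024.

\bibitem{bsmr}
David Bl\'azquez-Sanz and Juan Jos\'e Morales-Ruiz.
\newblock Local and global aspects of Lie's superposition theorem.
\newblock arXiv:0901.4478, 2009.

\bibitem{acfa}
Zo\'e Chatzidakis and Ehud Hrushovski.
\newblock Model theory of difference fields.
\newblock {\em Trans. Amer. Math. Soc.}, 351(8):2997--3071, 1999.

\bibitem{freitag}
James Freitag.
\newblock When any four solutions are independent.
\newblock Preprint, arXiv:2510.08387, 2025.

\bibitem{c3}
James Freitag, R\'emi Jaoui, and Rahim Moosa.
\newblock When any three solutions are independent.
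\newblock {\em Invent. Math.}, 230(3):1249--1265, 2022.

\bibitem{ghr}
Eli Glasner, Bernard Host, and Daniel Rudolph.
\newblock Simple systems and their higher order self joinings.
\newblock {\em Israel J. Math.}, 78:131--142, 1992.

\bibitem{jou}
Jean-Pierre Jouanolou.
\newblock {\em Th\'eor\`emes de Bertini et applications}.
\newblock Progress in Mathematics 42. Birkh\"auser, Boston, 1983.

\bibitem{qfint}
Moshe Kamensky and Rahim Moosa.
\newblock Binding groups for algebraic dynamics.
\newblock Preprint, arXiv:2405.06092, 2024.

\bibitem{km}
Moshe Kamensky and Rahim Moosa.
\newblock A transformal transcendence result for algebraic difference equations.
\newblock Preprint, arXiv:2510.16314, 2025.

\bibitem{king}
Jonathan King.
\newblock Ergodic properties where order 4 implies infinite order.
\newblock {\em Israel J. Math.}, 80:65--86, 1992.

\bibitem{pz}
Anand Pillay and Martin Ziegler.
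\newblock Jet spaces of varieties over differential and difference fields.
\newblock {\em Selecta Math. (N.S.)}, 9(4):579--599, 2003.

\end{thebibliography}

\end{document}
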